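\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremAlpha}{Theorem}
\renewcommand{\thetheoremAlpha}{\Alph{theoremAlpha}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakt}{\mathfrak{t}}
\newcommand{\delbar}{\bar\partial}
\newcommand{\iCR}{\bar D}

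\title[Nearly holomorphic sections on flag manifolds]
{A short proof of the Hilbert series formula for nearly holomorphic
sections on flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an irreducible homogeneous vector bundle on a flag manifold
$G/P$, and fix a K\"ahler metric invariant under a maximal compact
subgroup $U\subseteq G$. Schwarz identified the nearly holomorphic
sections of $E$ with the $U$-finite ones and, under a vanishing
condition, expressed their Hilbert series by Lusztig's $q$-analogs of
weight multiplicities. We obtain the first result by comparing weights
at one point, and deduce the second from it by counting multiplicities.
For dominant line bundles on $G/B$ we verify the vanishing condition by
means of a Gaussian integral and Nakano's theorem.
\end{abstract}

\maketitle

\section*{Introduction}

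Nearly holomorphic functions go back to Shimura's work \cite{S86} on
automorphic forms. A smooth section of a holomorphic vector bundle $E$ on
a K\"ahler manifold $X$ is nearly holomorphic of degree at most $m$ if it
is annihilated by $\iCR^{m+1}$, where $\iCR$ is the Cauchy--Riemann
operator of the metric. Write $\sN^m(X,E)$ for the space of these
sections and $\sN(X,E)$ for the union over all $m$. After treating compact
Hermitian symmetric spaces in \cite{Sc12,Sc13}, Schwarz \cite{Sc14}
studied these spaces on arbitrary flag manifolds. The purpose of this
article is to give short proofs of his main results.

Let $G$ be a simply connected complex simple Lie group, $P$ a parabolic
subgroup, and $U$ a maximal compact subgroup. Throughout, $G/P$ carries an
arbitrary $U$-invariant K\"ahler metric.

\begin{theoremAlpha}\label{thm:A}
Let $X=G/P$ and $E=G\times^PE_o$, where $E_o$ is a finite dimensional
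holomorphic $P$-module. Then
\[
  \sN(X,E)=C^\infty(X,E)_{U\text{-finite}},
\]
and this space is uniformly dense in $C^\infty(X,E)$.
\end{theoremAlpha}

In \cite{Sc14} the module $E_o$ is assumed to be simple, which we do not
need here. The spaces $\sN^m(X,E)$ are finite dimensional $U$-modules, and
their characters are recorded by the Hilbert series
\[
  \sH(\sN^\bullet_E,q):=
  \sum_{m\geq0}\ch\big(\sN^m(X,E)/\sN^{m-1}(X,E)\big)\,q^m,
  \qquad \sN^{-1}(X,E):=0.
\]
Let $B$ be a Borel subgroup, $\Lambda^+$ the set of dominant weights, and
$V_\lambda$ the simple module of highest weight $\lambda\in\Lambda^+$.

\begin{theoremAlpha}\label{thm:B}
Let $X=G/B$ and $L_\mu=G\times^B\CC_\mu$ with $\mu\in\Lambda^+$. Then
\[
  \sH(\sN^\bullet_{L_\mu^*},q)
  =\sum_{\lambda\in\Lambda^+}m_\lambda^\mu(q)\,\ch V_\lambda^*,
\]
where the $m_\lambda^\mu(q)$ are Lusztig's polynomials \cite{Lu83}.
\end{theoremAlpha}

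Schwarz's general formula \cite[Theorem~3.3]{Sc14}, which is
Theorem~\ref{thm:main} below, covers every $P$ and every irreducible
homogeneous bundle $E$ such that
\begin{equation}\label{eq:V}\tag{V}
  H^k(X,\sO(E^*\otimes\Sym^m))=0\qquad(k>0,\ m\geq0).
\end{equation}
Here $\Sym^m$ stands for the $m$th symmetric power of the holomorphic
tangent bundle.

The proof of Theorem~\ref{thm:A} in \cite{Sc14} rests on the
classification of invariant K\"ahler metrics and on a closed formula for
$\iCR^m$, which is established by an induction with structure constants.
We use only that $\iCR^m$ is equivariant and that the weights of the
tangent space at the base point are negative. For the Hilbert series,
\cite{Sc14} uses the local description of nearly holomorphic sections, an
exact sequence of sheaves with its long exact sequences, a Leray spectral
sequence, and the Borel--Weil--Bott theorem. We replace these by one
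application of Weyl's character formula. Together with
Theorem~\ref{thm:A}, it shows that the injection
\[
  \bigoplus_m\sN^m(X,E^*)/\sN^{m-1}(X,E^*)\hookrightarrow
  \bigoplus_m\sO(X,E^*\otimes\Sym^m)
\]
is a map between modules with equal finite multiplicities. This reverses
the argument of \cite[Remark~3.4]{Sc14}, where a case of
Theorem~\ref{thm:A} is recovered from the Hilbert series.

To obtain Theorem~\ref{thm:B} one must know \eqref{eq:V} for $L_\mu$.
This is a theorem of Broer \cite{Br93,Br94}, which is quoted in
\cite{Sc14}. We include a short proof from Nakano's classical vanishing
theorem. The closest earlier argument is due to Slofstra \cite{Sl12}, who
follows \cite{FGT08} and applies Nakano's identity to Lie algebra
cohomology. The idea of proving Nakano positivity of twisted symmetric
powers with a fiberwise $L^2$-metric is taken from Berndtsson
\cite{Be09}; see also \cite{LSY}. With a Gaussian weight, the curvature
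can simply be read off from a Taylor expansion. Apart from Nakano's
theorem, we use only basic representation theory of compact groups,
Dolbeault's theorem, and the finite dimensionality of spaces of
holomorphic sections on compact manifolds.

We do not address the conjecture that \eqref{eq:V} holds for all $P$ and
all dominant highest weights. Further cases are in \cite{Br94,Ha09}, and
in type $A$ it follows from work of Kato, see \cite{Gr26}.

Section~\ref{sec:NHS} provides the injection above on any K\"ahler
manifold. Theorem~\ref{thm:A} is proved in Section~\ref{sec:flag}, and
Section~\ref{sec:Hilbert} contains the general formula and
Theorem~\ref{thm:B}.

\section{Nearly holomorphic sections}\label{sec:NHS}

\subsection{Cauchy--Riemann operators}
Let $E$ be a holomorphic vector bundle on a K\"ahler manifold $(X,h)$ of
dimension $n$. Identifying $(T^{0,1})^*$ with $T^{1,0}$ by means of $h$
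turns $\delbar$ into an operator
\[
  \iCR\colon C^\infty(X,E)\to C^\infty(X,E\otimes T^{1,0}),
\]
whose kernel is the space $\sO(X,E)$ of holomorphic sections. Applying
this construction to $E$, $E\otimes T^{1,0}$, and so on, gives operators
$\iCR^m$ with values in $E\otimes(T^{1,0})^{\otimes m}$. As in
\cite{EP96,Sc14}, we put $\sN^m(X,E):=\ker\iCR^{m+1}$. By construction,
$\iCR^m$ commutes with holomorphic automorphisms of $E$ that cover
isometries of $X$.

\subsection{The leading term}
The symmetry in the next lemma is due to Shimura \cite[Lemma~2.0]{S86}.
We regard $\Sym^m$ as the bundle of symmetric tensors in
$(T^{1,0})^{\otimes m}$.

\begin{lemma}\label{lem:leading}
For each $m\geq0$, the operator $\iCR^m$ induces an injection
\[
  \sN^m(X,E)/\sN^{m-1}(X,E)\hookrightarrow\sO(X,E\otimes\Sym^m).
\]
In particular, $\sN^m(X,E)$ has finite dimension when $X$ is compact.
\end{lemma}

\begin{proof}
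The kernel of $\iCR^m$ is $\sN^{m-1}(X,E)$, and for $f\in\sN^m(X,E)$ the
section $\iCR^mf$ is killed by $\iCR$, hence holomorphic. Only its
symmetry has to be checked.

Choose local coordinates, a holomorphic frame of $E$, and a K\"ahler
potential $\Psi$, and set $Q_i:=\partial_i\Psi$. The metric identifies
$\partial_i$ with $\sum_jh_{i\bar j}\,d\bar z^j=\delbar Q_i$. Let
$D_1,\dots,D_n$ be the frame of $T^{0,1}$ dual to these forms. Then
$\iCR f=\sum_iD_if\otimes\partial_i$, and since the $\partial_i$ are
holomorphic,
\[
  \iCR^mf=\sum_{i_1,\dots,i_m}D_{i_m}\cdots D_{i_1}f\otimes
  \partial_{i_1}\otimes\cdots\otimes\partial_{i_m}.
\]
As $D_iQ_k=\delta_{ik}$, the $(0,1)$-vector field $[D_i,D_j]$ kills every
$Q_k$, so it is zero. Thus the tensor is symmetric.
\end{proof}

\section{Cauchy--Riemann operators on flag manifolds}\label{sec:flag}

\subsection{Generalized flag manifolds}
From now on $X=G/P=U/K$ with $K:=U\cap P$, and $o$ is the base point.
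Choose a maximal torus and a Borel subgroup $T\subseteq B\subseteq P$ such
that $T\cap U$ is a maximal torus of $U$. Gothic letters denote Lie
algebras. The roots of $B$ form the positive system $\Phi^+$, with half
sum $\rho$, and $W$ is the Weyl group. Let $\Xi_+\subseteq\Phi^+$ be the
set of roots of the nilradical $\frakn^+$ of $\frakp$, and let $\frakn^-$
be the sum of the root spaces for $-\Xi_+$. As $K$-modules,
\begin{equation}\label{eq:fibers}
  (T^{0,1}_o)^*\cong T^{1,0}_o=\frakg/\frakp\cong\frakn^-.
\end{equation}
Define $H\in\frakt$ by $\alpha(H)=2$ for all simple roots $\alpha$. Its
eigenvalues are real on every finite dimensional $(T\cap U)$-module, and
they are at most $-2$ on $\frakn^-$.

\subsection{Proof of Theorem~\ref{thm:A}}
Each $\sN^m(X,E)$ is $U$-stable, and finite dimensional by
Lemma~\ref{lem:leading}. Hence nearly holomorphic sections are $U$-finite.

Conversely, let $M\subseteq C^\infty(X,E)$ be a finite dimensional
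$U$-stable subspace. The map
\[
  M\to E_o\otimes(\frakn^-)^{\otimes m},\qquad f\mapsto(\iCR^mf)(o)
\]
is $K$-equivariant, so it commutes with $H$. The eigenvalues of $H$ on the
target are at most $c-2m$, where $c$ is the largest eigenvalue on $E_o$.
For large $m$ they all lie below the eigenvalues on $M$, and the map is
zero. Since $M$ is $U$-stable and $U$ is transitive on $X$, it follows
that $\iCR^mf=0$ everywhere for all $f\in M$. Density of the $U$-finite
sections is a consequence of the Peter--Weyl theorem.\qed

\section{Hilbert series on flag manifolds}\label{sec:Hilbert}

In this section $E=G\times^PE_o$, where $E_o$ is a simple $P$-module of
highest weight $\mu$. The unipotent radical of $P$ acts trivially on
$E_o$, and the connected group $K$ is a compact form of a Levi factor.
Thus $E_o$ is also simple as a $K$-module.

\subsection{Parabolic Lusztig polynomials}
Define polynomials $\wp_{P,q}(\nu)$ in $q$ by
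\[
  \prod_{\alpha\in\Xi_+}(1-qe^{-\alpha})^{-1}
  =\sum_\nu\wp_{P,q}(\nu)\,e^{-\nu},
\]
and put
\[
  m_\lambda^\mu(P;q):=\sum_{w\in W}\sgn(w)\,
  \wp_{P,q}\big(w(\lambda+\rho)-\rho-\mu\big).
\]
Lusztig's polynomials are $m_\lambda^\mu(q)=m_\lambda^\mu(B;q)$.

Fix $\lambda\in\Lambda^+$, and write $[M]:=\dim\Hom_U(V_\lambda^*,M)$ for
a $U$-module $M$. Let $\sA^{k,m}$ be the space of smooth $(0,k)$-forms on
$X$ with values in $E^*\otimes\Sym^m$.

\begin{proposition}\label{prop:count}
The multiplicities $[\sA^{k,m}]$ are finite, and
\[
  \sum_{k,m\geq0}(-1)^k\,[\sA^{k,m}]\,q^m=m_\lambda^\mu(P;q),
  \qquad
  [C^\infty(X,E^*)]=m_\lambda^\mu(P;1).
\]
\end{proposition}

\begin{proof}
This is the usual Euler characteristic computation; for $P=B$ compare
\cite[\S2]{Sl12}. By Frobenius reciprocity and \eqref{eq:fibers},
\[
  [\sA^{k,m}]=\dim\Hom_K\big(E_o,\,
  V_\lambda\otimes S^m\frakn^-\otimes{\textstyle\bigwedge^k}\frakn^-\big).
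\]
Set $d:=\prod_{\alpha\in\Phi^+\setminus\Xi_+}(1-e^{-\alpha})$. By Weyl's
character formula for $K$, the multiplicity of $E_o$ in a finite
dimensional $K$-module $M$ is the coefficient of $e^\mu$ in $d\cdot\ch M$.
Our alternating sum is therefore the coefficient of $e^\mu$ in
\[
  d\cdot\ch V_\lambda\cdot
  \prod_{\alpha\in\Xi_+}\frac{1-e^{-\alpha}}{1-qe^{-\alpha}}
  =\frac{\sum_{w\in W}\sgn(w)\,e^{w(\lambda+\rho)-\rho}}
        {\prod_{\alpha\in\Xi_+}(1-qe^{-\alpha})},
\]
where the equality is Weyl's formula for $U$. On the right, this
coefficient is $m_\lambda^\mu(P;q)$ by definition. The coefficient of each
$e^\nu$ is a polynomial in $q$, so we may set $q=1$. The left side then
becomes $d\cdot\ch V_\lambda$, in which $e^\mu$ has the coefficient
$[\sA^{0,0}]=[C^\infty(X,E^*)]$.
\end{proof}

\subsection{The Hilbert series under the vanishing condition}

\begin{theorem}\label{thm:main}
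Let $X=G/P$ and $E=G\times^PE_o$, with $E_o$ simple of highest weight
$\mu$. If $E$ satisfies \eqref{eq:V}, then $\iCR^m$ induces an isomorphism
$\sN^m(X,E^*)/\sN^{m-1}(X,E^*)\cong\sO(X,E^*\otimes\Sym^m)$ for every
$m\geq0$, and
\[
  \sH(\sN^\bullet_{E^*},q)
  =\sum_{\lambda\in\Lambda^+}m_\lambda^\mu(P;q)\,\ch V_\lambda^*.
\]
\end{theorem}

\begin{proof}
For fixed $\lambda\in\Lambda^+$, Lemma~\ref{lem:leading} gives
\[
  a_m:=[\sN^m(X,E^*)/\sN^{m-1}(X,E^*)]
  \ \leq\ b_m:=[\sO(X,E^*\otimes\Sym^m)].
\]
By \eqref{eq:V} and Dolbeault's theorem, the sequence
\[
  0\to\sO(X,E^*\otimes\Sym^m)\to\sA^{0,m}
  \xrightarrow{\ \delbar\ }\cdots\xrightarrow{\ \delbar\ }\sA^{n,m}\to0
\]
is exact. It stays exact under $\Hom_U(V_\lambda^*,-)$, since a linear
lift of an equivariant map can be averaged over $U$. Hence
$\sum_mb_mq^m=m_\lambda^\mu(P;q)$ by Proposition~\ref{prop:count}.

By Theorem~\ref{thm:A}, each copy of $V_\lambda^*$ in $C^\infty(X,E^*)$
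lies in some $\sN^m(X,E^*)$. Using Proposition~\ref{prop:count} again, we
get
\[
  \sum_ma_m=[C^\infty(X,E^*)]=m_\lambda^\mu(P;1)=\sum_mb_m<\infty.
\]
Thus $a_m=b_m$ for all $m$ and all $\lambda$, which proves both
assertions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
We first state Nakano's theorem \cite{Na55}, in the form given in
\cite[V.\S12 and VII.\S\S6--7]{De12}. Let $F$ be a Hermitian holomorphic
vector bundle on a compact K\"ahler manifold $X$ with canonical bundle
$\omega_X$. Suppose that around each point there are centered holomorphic
coordinates $z_1,\dots,z_n$ and a holomorphic trivialization of $F$ in
which the metric takes the form
\[
  \langle p,p'\rangle_z=\langle p,p'\rangle_0
  -\sum_{i,j}\Theta_{ij}(p,p')\,z_i\bar z_j+O(|z|^3),
\]
with $\sum_{i,j}\Theta_{ij}(p_i,p_j)>0$ for every nonzero tuple
$(p_1,\dots,p_n)$ of vectors in the fiber. Then $F$ is called
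\emph{Nakano positive}, and the theorem says that
$H^k(X,\sO(\omega_X\otimes F))=0$ for all $k>0$.

\begin{proposition}\label{prop:positive}
Let $X=G/B$, $\mu\in\Lambda^+$ and $m\geq0$. Then
$F:=L_\mu^*\otimes\Sym^m\otimes\,\omega_X^{-1}$ has a Nakano positive
metric. Consequently, $L_\mu$ satisfies \eqref{eq:V}.
\end{proposition}

\begin{proof}
Fix $U$-invariant Hermitian inner products on $\frakg$ and $V_\mu$, and a
highest weight vector $v\in V_\mu$ of norm one. Distinct weight spaces are
orthogonal. Let $\pr$ be the orthogonal projection of $\frakg$ onto
$\frakn^-\oplus\frakt$; its kernel is $\frakn^+$.

The fiber of $L_\mu$ at $gB$ is the line $\CC\,gv\subseteq V_\mu$, so
$L_\mu$ and $L_\mu^*$ inherit metrics. The Killing form identifies the
cotangent space at $gB$ with $\Ad_g\frakn^+\subseteq\frakg$. An element
of the fiber of $\Sym^m\otimes\,\omega_X^{-1}$ is a holomorphic $n$-form
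$\eta$ on this vector space whose coefficient is a homogeneous polynomial
of degree $m$. We set
\[
  \|\eta\|^2:=\int_{\xi\in\Ad_g\frakn^+}
  e^{-|\xi|^2}\;i^{n^2}\eta\wedge\bar\eta.
\]
The resulting metric on $F$ is $U$-invariant, so it is enough to check
positivity at $o$.

Choose a basis $y_1,\dots,y_n$ of $\frakn^-$, and use the chart
$z=\sum_iz_iy_i\mapsto\exp(z)B$. For small $z$, the space
$\Ad_{\exp z}\frakn^+$ is the graph of a linear map
$A_z\colon\frakn^+\to\frakn^-\oplus\frakt$ which is holomorphic in $z$.
Expanding the exponential, and noting that $\exp(z)v-v$ is orthogonal to
$v$, we find
\[
  A_zx=\pr[z,x]+O(|z|^2|x|),\qquad
  |\exp(z)v|^2=1+|z.v|^2+O(|z|^3).
\]
The maps $x\mapsto x+A_zx$ and the vectors $\exp(z)v$ trivialize the
cotangent bundle and $L_\mu$ holomorphically. They thereby identify the
fibers of $F$ with the space of homogeneous polynomials of degree $m$ on
$\frakn^+$. As $A_zx$ is orthogonal to $x$, the metric becomes
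\begin{align*}
  \langle p,p'\rangle_z
  &=|\exp(z)v|^{-2}\int_{\frakn^+}p\,\overline{p'}\,
    e^{-|x|^2-|A_zx|^2}\,dx\\
  &=\langle p,p'\rangle_0-\int_{\frakn^+}p\,\overline{p'}\,
    \big(|\pr[z,x]|^2+|z.v|^2\big)\,e^{-|x|^2}\,dx+O(|z|^3),
\end{align*}
where $dx$ is a fixed Lebesgue measure. The remainder is controlled by
$|e^{-t}-1+t|\leq t^2$ for $t\geq0$. Writing $u(x):=\sum_ip_i(x)\,y_i$, we
read off
\begin{equation}\label{eq:curvature}
  \sum_{i,j}\Theta_{ij}(p_i,p_j)
  =\int_{\frakn^+}\big(|\pr[u(x),x]|^2+|u(x).v|^2\big)\,
   e^{-|x|^2}\,dx\ \geq\ 0.
\end{equation}

Suppose that \eqref{eq:curvature} vanishes, so that $\pr[u(x),x]=0$ for
all $x$. For the simple roots $\alpha$, take standard
$\mathfrak{sl}_2$-triples $(x_\alpha,H_\alpha,x_{-\alpha})$, write
$H=\sum c_\alpha H_\alpha$, and put $x_0:=\sum x_\alpha$. Then
$(x_0,H,\sum c_\alpha x_{-\alpha})$ is again an $\mathfrak{sl}_2$-triple.
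Since $H$ has negative eigenvalues on $\frakn^-$, the map $\ad x_0$ is
injective on $\frakn^-$, and it sends $\frakn^-$ into
$\frakn^-\oplus\frakt$. Hence $y\mapsto\pr[y,x]$ is injective on
$\frakn^-$ for $x=x_0$, and therefore for all $x$ near $x_0$. The
polynomial map $u$ thus vanishes on a nonempty open set, and all $p_i$ are
zero.
\end{proof}

By Proposition~\ref{prop:positive}, Theorem~\ref{thm:main} applies to
$P=B$ and $E=L_\mu$ for every dominant $\mu$. This is
Theorem~\ref{thm:B}.\qed

\begin{thebibliography}{99}

\bibitem{Be09}
B.~Berndtsson, \emph{Curvature of vector bundles associated to holomorphic
fibrations}, Ann. of Math. (2) \textbf{169} (2009), 531--560.

\bibitem{Br93}
B.~Broer, \emph{Line bundles on the cotangent bundle of the flag variety},
Invent. Math. \textbf{113} (1993), 1--20.

\bibitem{Br94}
B.~Broer, \emph{Normality of some nilpotent varieties and cohomology of
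line bundles on the cotangent bundle of the flag variety}, Lie theory and
geometry, Progr. Math., vol.~123, Birkh\"auser, 1994, pp.~1--19.

\bibitem{De12}
J.-P.~Demailly, \emph{Complex analytic and differential geometry},
Institut Fourier, Grenoble, 2012.

\bibitem{EP96}
M.~Engli\v{s} and J.~Peetre, \emph{Covariant Cauchy--Riemann operators and
higher Laplacians on K\"ahler manifolds}, J. Reine Angew. Math.
\textbf{478} (1996), 17--56.

\bibitem{FGT08}
S.~Fishel, I.~Grojnowski, and C.~Teleman, \emph{The strong Macdonald
conjecture and Hodge theory on the loop Grassmannian}, Ann. of Math. (2)
\textbf{168} (2008), 175--220.

\bibitem{Gr26}
N.~Grantcharov, \emph{Cohomology on cotangent bundles of partial flag
varieties in type A}, arXiv:2609.04670.

\bibitem{Ha09}
C.~Hague, \emph{Cohomology of flag varieties and the Brylinski--Kostant
filtration}, J. Algebra \textbf{321} (2009), 3790--3815.

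\bibitem{LSY}
K.~Liu, X.~Sun, and X.~Yang, \emph{Positivity and vanishing theorems for
ample vector bundles}, arXiv:1006.1465.

\bibitem{Lu83}
G.~Lusztig, \emph{Singularities, character formulas, and a $q$-analog of
weight multiplicities}, Ast\'erisque \textbf{101--102} (1983), 208--229.

\bibitem{Na55}
S.~Nakano, \emph{On complex analytic vector bundles}, J. Math. Soc. Japan
\textbf{7} (1955), 1--12.

\bibitem{Sc12}
B.~Schwarz, \emph{Nearly holomorphic sections on compact Hermitian
symmetric spaces}, arXiv:1209.2440.

\bibitem{Sc13}
B.~Schwarz, \emph{Existence of nearly holomorphic sections on compact
Hermitian symmetric spaces}, arXiv:1303.2680.

\bibitem{Sc14}
B.~Schwarz, \emph{Hilbert series of nearly holomorphic sections on
generalized flag manifolds}, arXiv:1403.3024.

\bibitem{S86}
G.~Shimura, \emph{On a class of nearly holomorphic automorphic forms},
Ann. of Math. (2) \textbf{123} (1986), 347--406.

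\bibitem{Sl12}
W.~Slofstra, \emph{A Brylinski filtration for affine Kac--Moody algebras},
Adv. Math. \textbf{229} (2012), 968--983; arXiv:1012.2095.

\end{thebibliography}

\end{document}
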